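\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sxc}{\operatorname{xc}_{\mathrm{psd}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Pconn}{P_{\mathrm{conn}}}
\newcommand{\Psubt}{P_{\mathrm{subtour}}}
\newcommand{\Pcut}{P^{\uparrow}_{\mathrm{cut}}}
\newcommand{\Pspf}{P_{\mathrm{sp.forests}}}
\newcommand{\cm}{\mathcal{M}_{m,\ell}(G)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Semidefinite Formulations of Near-Linear Size\\ for Subtour and Spanning Forest Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the subtour polytope and the cut dominant of a graph have semidefinite extended formulations whose size is linear in the number of edges of any chordal supergraph. In every proper minor-closed class of graphs this gives size $\bigO(n\log n)$, where the best published bound was $\bigO(n^{3/2})$. We obtain size $\bigO(n \log n)$ also for the spanning forest polytope of a planar graph to which arbitrary edges among $\bigO(\sqrt n)$ nodes of one face have been added. Finally, we give semidefinite formulations of size $\bigO(|V||E|)$ for independence polytopes of count matroids, for which the known linear ones have size $\bigO(|E|^2)$.
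\end{abstract}

\section{Introduction}

For a connected graph $G=(V,E)$ with $n\ge 2$ nodes, consider the polyhedron
\[
  \Pconn(G) := \{x\in\R^E_+ \mid x(\delta(S))\ge 2 \quad \forall\, \emptyset\ne S\subsetneq V\},
\]
where $\delta(S)$ is the set of edges with exactly one endnode in $S$. Its face defined by $x(\delta(v))=2$ for all $v\in V$ is the \emph{subtour polytope} $\Psubt(G)$, the standard relaxation of the traveling salesman problem. Up to scaling, the blocking polyhedron of $\Pconn(G)$ is the \emph{cut dominant}
\[
  \Pcut(G) := \conv\{\chi(\delta(S)) \mid \emptyset\ne S\subsetneq V\}+\R^E_+ .
\]
Here $\chi(\cdot)$ is the characteristic vector. Writing $E(S)$ for the set of edges inside $S$, the degree equations turn the cut inequalities into
\begin{equation}\label{eq:subtour}
  x(E(S))\le |S|-1 .
\end{equation}
By a theorem of Edmonds~\cite{Edmonds71}, the inequalities~\eqref{eq:subtour} for all $S\neq\emptyset$, together with $x\ge0$ and $x(E)=n-1$, describe the convex hull of the spanning trees of $G$. We denote this \emph{spanning forest polytope} by $\Pspf(G)$; for a disconnected graph it is the product of the polytopes of the components.

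A \emph{semidefinite extended formulation} of a set $P$ represents it as the projection of the solution set of a system of linear equations in free variables and in the entries of a positive semidefinite matrix. Its \emph{size} is the order of that matrix, and $\sxc(P)$ is the smallest possible size. A linear extended formulation with $k$ inequalities is the special case of a diagonal matrix of order $k$. Sizes add up under intersections, products and Minkowski sums, and they do not grow when we pass to a face or a projection. A polytope of dimension $d\ge1$ requires size at least $d+1$~\cite{GouveiaRT13}.

\medskip

Martin~\cite{Martin91} gave a linear formulation of size $\bigO(|V||E|)$ for $\Pspf(G)$, and Williams~\cite{Williams02} gave one of size $\bigO(|V|+|E|)$ for planar graphs. Conforti, Kaibel, Walter and Weltge~\cite{ConfortiKWW15} related this polytope to the non-empty subgraph polytope and derived formulations for count matroids. Building on their work, Fiorini et al.~\cite{FioriniHJP17} conjectured that linear size suffices in every proper minor-closed class of graphs. To our knowledge, the best published bound for such classes is $\bigO(n^{3/2})$, due to Aprile et al.~\cite{AprileFHJW21}. It carries over to $\Psubt(G)$, and we know of no better published bound for that polytope either, linear or semidefinite.

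For complete graphs, Pokutta~\cite{Pokutta26} recently showed that $\sxc(\Pspf(K_n))=\Theta(n^2)$, whereas linear formulations need $\Omega(n^2\log n)$ inequalities by a result of Pelleriti and Pokutta~\cite{PelleritiP26}. For graphs with $\bigO(n)$ edges, however, a quadratic bound is no better than Martin's. The purpose of this note is to show that semidefinite formulations can also exploit sparsity.

Our first result, in Section~\ref{sec:cuts}, is that
\[
  \sxc(\Psubt(G)),\ \sxc(\Pcut(G))\ \le\ |E(H)|+|E|+|V|
\]
holds for every chordal supergraph $H$ of $G$. Thus the size is governed by the fill of sparse Gaussian elimination. In particular, it is $\bigO(n\log n)$ in every proper minor-closed class, and more generally in every subgraph-closed class with separators of size $\bigO(\sqrt n)$. The proof eliminates nodes by splitting off edges, an idea that Carr et al.~\cite{CarrKLNP09} used for a linear formulation of the minimum cut problem. A linear formulation pays for each triangle of $H$ along which edges may be split off. The semidefinite one pays only for the edges of $H$.

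Splitting off does not apply to spanning trees, because trees branch. In Section~\ref{sec:forests} we overcome this in the planar part of a graph by eliminating faces instead of nodes. We obtain size $\bigO(n\log n+b^2)$ for $\Pspf(G)$ whenever $G$ is planar except for arbitrary identifications and additional edges among $b$ nodes of one face. For $b=\bigO(\sqrt n)$ this is within a logarithmic factor of the dimension for $2$-connected graphs on $\Theta(n)$ nodes, although such graphs may contain cliques on $\Omega(\sqrt n)$ nodes. Section~\ref{sec:count} treats count matroids.

These results fall short of settling the conjecture of Fiorini et al. Our formulations are semidefinite and lose a logarithmic factor, and we cover all proper minor-closed classes only for the subtour polytope and the cut dominant.

\section{Binary factorizations and elimination orders}
\label{sec:tools}

We write $[\,\cdot\,]$ for the truth value of a statement. A \emph{binary factorization of order $k$} of a possibly infinite matrix $M$ consists of a finite list $\mathcal A_i$ of vectors in $\R^k$ for each row $i$ and a finite list $\mathcal B_j$ of vectors in $\R^k$ for each column $j$, each vector $a$ carrying a weight $\lambda_a\ge0$, such that
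\[
  M_{ij}=\sum_{a\in\mathcal A_i}\sum_{b\in\mathcal B_j}\lambda_a\lambda_b\langle a,b\rangle
  \quad\text{and}\quad
  \langle a,b\rangle\in\{0,1\}\quad\forall\, a\in\mathcal A_i,\ b\in\mathcal B_j .
\]
The vectors may have negative entries, and the lists may be arbitrarily long. If two matrices have binary factorizations of orders $k$ and $k'$, then their sum has one of order $k+k'$, obtained by using disjoint sets of coordinates.

The next statement combines the easy direction of the semidefinite factorization theorem~\cite{FioriniMPTW15,GouveiaPT13} with the familiar fact that a $0/1$-valued function equals its own square.

\begin{prop}\label{prop:binary}
Let $s_i$, $i\in I$, be affine functions on $\R^E$ and let $X\subseteq\R^E$. If the matrix $(s_i(x))_{i\in I,\,x\in X}$ has a binary factorization of order $k$, then there is a set $Q$ with $\sxc(Q)\le k$ and
\[
  \conv(X)\subseteq Q\subseteq\{x \mid s_i(x)\ge0\quad\forall\, i\in I\}.
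\]
\end{prop}
\begin{proof}
Set $A_i:=\sum_{a\in\mathcal A_i}\lambda_a aa^{\intercal}$ and
\[
  Q:=\{x \mid \exists\, Y\succeq0:\ s_i(x)=\langle A_i,Y\rangle\quad\forall\, i\in I\}.
\]
Finitely many of these equations imply the others. The set $Q$ is convex, and $A_i\succeq0$ gives the second inclusion. For $x\in X$, the matrix $Y=\sum_{b\in\mathcal B_x}\lambda_b bb^{\intercal}$ satisfies $\langle A_i,Y\rangle=\sum_{a,b}\lambda_a\lambda_b\langle a,b\rangle^2=s_i(x)$.
\end{proof}

A \emph{filling} of a graph $G$ is a simple graph $H$ on the same nodes, containing all adjacencies of $G$, together with a linear order of the nodes in which the later neighbors of every node are pairwise adjacent in $H$. The graphs $H$ that admit such an order are exactly the chordal supergraphs of $G$.

A class of graphs has \emph{square-root separators} if it is closed under subgraphs and there is a constant $c$ with the following property. The nodes of each $n$-node member can be partitioned into sets $A,B,C$ such that $|A|,|B|\le 2n/3$, $|C|\le c\sqrt n$, and no edge joins $A$ to $B$. Planar graphs~\cite{LiptonT79} and all proper minor-closed classes~\cite{AlonST90} have square-root separators. The following is the nested dissection bound of Lipton, Rose and Tarjan~\cite{LiptonRT79}. We include a proof of the form that we need.

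\begin{prop}\label{prop:fill}
Fix a class with square-root separators. For each $n$-node member $G$ and each set $X$ of its nodes, there is a filling with $\bigO(n\log n+|X|^2)$ edges in which $X$ is a clique and comes last in the order.
\end{prop}
\begin{proof}
We construct the filling recursively for pairs $(G',X')$, starting with $(G,X)$. Let $n'$ be the number of nodes of $G'$, and let $n_0$ be a sufficiently large constant. If $n'\le n_0$, we take the complete graph. Otherwise we choose $A,B,C$ as above and recurse on
\[
  \big(G'[A\cup C],\,(X'\cap A)\cup C\big)\quad\text{and}\quad\big(G'[B\cup C],\,(X'\cap B)\cup C\big).
\]
We take the union of the two results and of the complete graph on $X'\cup C$. We list $A\setminus X'$ and then $B\setminus X'$ in their recursive orders, followed by $C\setminus X'$ and $X'$. This is a filling of the required kind.

The sizes $n_1,n_2$ of the two subproblems lie between $n'/3$ and $3n'/4$, and $n_1+n_2\le n'+c\sqrt{n'}$. Hence the recursion has depth $\bigO(\log n)$. The function $f(t):=t-7c\sqrt t$ satisfies $f(n_1)+f(n_2)\le f(n')$, because $14/\sqrt3>8$, and $f(t)\ge t/2$ holds for $t\ge n_0/3$. So the sizes at each depth sum to at most $2n$, and the sum of $n'$ over all calls is $\bigO(n\log n)$.

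Apart from edges inside $X'$, a call adds at most $n_0n'$ edges if $n'\le n_0$, and at most $|C|(|C|+|X'|)\le c^2n'+c|X'|\sqrt{n'}$ edges otherwise. It remains to bound the sum of the terms $|X'|\sqrt{n'}$. Represent the members of $X'$ by tokens. A token outside $C$ passes to exactly one subproblem. The tokens in $C$ are discarded, and each node of $C$ receives a new token in both subproblems. Since sizes decrease geometrically, an initial token contributes $\bigO(\sqrt n)$ in total, and a token created by a call of size $n'$ contributes $\bigO(\sqrt{n'})$. Such a call creates at most $2c\sqrt{n'}$ tokens. The sum is therefore $\bigO(|X|\sqrt n+n\log n)$, and $|X|\sqrt n\le|X|^2+n$ yields the claim.
\end{proof}

\section{Subtour polytopes and cut dominants}
\label{sec:cuts}

To \emph{split off} two edges $\{v,u\}$ and $\{v,w\}$ of a multigraph means to replace them by $\{u,w\}$, or to delete them if $u=w$. We use the following theorem of Lov\'asz~\cite[Problem~6.53]{Lovasz79}. Suppose that a multigraph with at least three nodes is $k$-edge-connected, where $k\ge2$, and that $v$ is a node of even degree. Then the edges at $v$ can be partitioned into pairs such that splitting off all pairs and deleting $v$ leaves a $k$-edge-connected multigraph.

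\begin{thm}\label{thm:cuts}
Let $G=(V,E)$ be connected and let $H$ be a filling of $G$. Then each of $\Pconn(G)$, $\Psubt(G)$ and $\Pcut(G)$ has a semidefinite extended formulation of size at most $|E(H)|+|E|+|V|$.
\end{thm}
\begin{proof}
Let $M$ be the matrix with entries $x(\delta(S))-2$, whose rows are the sets $\emptyset\ne S\subsetneq V$ and whose columns are the rational points $x\in\Pconn(G)$. We construct a binary factorization of $M$ of order $|E(H)|+n-1$. Number the nodes $1,\dots,n$ in the order of the filling.

Given $S$, let $z:=\chi(S)$ and $d_{uv}:=|z_u-z_v|$. Let $j(S)$ be the largest $j$ with $z_j\ne z_n$, and put $\varepsilon_j:=[j=j(S)]$. The list of row $S$ consists of the single vector
\[
  a_S:=\big((d_{uv})_{\{u,v\}\in E(H)},\ (\varepsilon_j)_{1\le j<n}\big)
\]
with weight one.

Given $x$, choose a positive integer $q$ such that all entries of $qx$ are even integers. Let $G_1$ be the multigraph with $qx_e$ copies of each edge $e$. It is $2q$-edge-connected and all its degrees are even. For $j=1,\dots,n-1$ we partition the edges of $G_j$ at node $j$ into a set $\Pi_j$ of pairs, split these pairs off, delete $j$, and call the result $G_{j+1}$. For $j\le n-2$ we choose $\Pi_j$ by Lov\'asz's theorem, and for $j=n-1$ we choose it arbitrarily. Degrees stay even, and $G_1,\dots,G_{n-1}$ are $2q$-edge-connected. In particular, $|\Pi_j|\ge q$ holds for all $j$. Since the later neighbors of $j$ in $H$ are pairwise adjacent, the endnodes of every edge of every $G_j$ are adjacent in $H$.

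For a pair $p\in\Pi_j$ consisting of $\{j,u\}$ and $\{j,w\}$, define
\[
  t_p:=\tfrac12\,(d_{ju}+d_{jw}-d_{uw})=[z_u=z_w\ne z_j].
\]
This is a linear function of $a_S$, where $d_{uu}=0$. Splitting off $p$ lowers the number of edges in the cut of $S$ by $2t_p$. As $G_n$ has no edges, we obtain $q\,x(\delta(S))=2\sum_j\sum_{p\in\Pi_j}t_p$, and hence
\begin{equation}\label{eq:cutslack}
  x(\delta(S))-2=\frac2q\sum_{j=1}^{n-1}\sum_{p\in\Pi_j}(t_p-\varepsilon_j)+\frac2q\sum_{j=1}^{n-1}(|\Pi_j|-q)\,\varepsilon_j .
\end{equation}
If $j=j(S)$, then $z_u=z_n\ne z_j$ for all $u>j$, so that $t_p=1$ for all $p\in\Pi_j$. Therefore $t_p-\varepsilon_j\in\{0,1\}$ holds for every $S$, every $j$ and every $p\in\Pi_j$. Thus~\eqref{eq:cutslack} is a nonnegative combination of $0/1$-valued linear functions of $a_S$, and neither these functions nor their coefficients depend on $S$. This is the desired factorization.

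The polyhedron $\Pconn(G)$ is the convex hull of its rational points. Proposition~\ref{prop:binary} and the $|E|$ nonnegativity constraints therefore give the bound for $\Pconn(G)$, and hence for its face $\Psubt(G)$.

By blocking duality~\cite{Fulkerson71}, $\Pcut(G)$ is the set of all $y$ with $\langle x,y\rangle\ge2$ for all rational $x\in\Pconn(G)$. Applying Proposition~\ref{prop:binary} to the transpose of $M$, we find a set $Q\subseteq\Pcut(G)$ with $\sxc(Q)\le|E(H)|+n-1$ that contains all vectors $\chi(\delta(S))$. Then $\Pcut(G)=Q+\R^E_+$.
\end{proof}

Together with Proposition~\ref{prop:fill} for $X=\emptyset$, this yields the following.

\begin{thm}\label{thm:minor}
In every class with square-root separators, and in particular in every proper minor-closed class, all connected simple $n$-node graphs $G$ satisfy
\[
  \sxc(\Psubt(G))\le\bigO(n\log n)\quad\text{and}\quad\sxc(\Pcut(G))\le\bigO(n\log n).
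\]
\end{thm}

For subgraph-closed classes with separators of size $\bigO(n^\beta)$, the fill bounds of~\cite{LiptonRT79} give size $\bigO(n^{2\beta})$ if $1/2<\beta<1$, and size $\bigO(n)$ if $\beta<1/2$. The corresponding bound in~\cite{AprileFHJW21} is $\bigO(n^{1+\beta})$. Our bounds also apply to the subtour relaxation of the asymmetric traveling salesman problem. Indeed, if in-degrees equal out-degrees, then the weight leaving $S$ is half the weight of the undirected cut of $S$.

\section{Spanning forest polytopes}
\label{sec:forests}

Let $D$ be a simple graph with $n$ nodes that is drawn without crossings in a closed disc and meets the boundary circle in exactly $b$ nodes. We call $D$ a \emph{disc model} of $G$ if $G$ arises from it by identifying boundary nodes in an arbitrary way, deleting loops, and adding at most one edge between any two of the resulting boundary nodes.

For $b=0$ we get the planar graphs, and for $b=n$ we get all simple graphs. In between lie planar graphs with a vortex on $b$ nodes, and graphs on surfaces that can be cut open to a disc with $b$ boundary nodes.

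\begin{thm}\label{thm:forests}
If $G$ has a disc model with $n$ nodes, $b$ of them on the boundary, then
\[
  \sxc(\Pspf(G))\le\bigO(n\log n+b^2).
\]
\end{thm}
\begin{proof}
We may delete the edges of $D$ that become loops. By treating components separately, we may assume that $G$ is connected, and by Williams' theorem we may assume that $b\ge1$.

We may also assume that every boundary node has degree one in $D$. To achieve this, attach a new leaf to each boundary node, enlarge the disc so that these leaves are the only boundary nodes, and let them take over the identifications and the added edges. In the resulting graph the new edges form a forest, whose contraction gives $G$. So $\Pspf(G)$ is a projection of a face of the new polytope, and $n$ has at most doubled. We now call the boundary nodes of $D$ \emph{terminals}, and we let $W\subseteq V$ be the set of their images in $G$.

The graph $G-W$ is planar. The inequalities~\eqref{eq:subtour} for $S\cap W=\emptyset$ say, for $x\ge0$, that the restriction of $x$ to $G-W$ is dominated by a point of $\Pspf(G-W)$. By Williams' theorem, this can be expressed with $\bigO(n)$ inequalities. Moreover, there are $\bigO(n+b^2)$ nonnegativity constraints. By Proposition~\ref{prop:binary}, it now suffices to find a binary factorization of order $\bigO(n\log n+b^2)$ of the matrix
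\[
  M_{S,T}:=|S|-1-|T\cap E(S)|,
\]
where $S$ ranges over the node sets that meet $W$ and $T$ over the spanning trees of $G$.

For each $S$ fix a root $r(S)\in S\cap W$, and write $z:=\chi(S)$. If we direct $T$ away from $r(S)$, then every node of $S$ other than $r(S)$ has exactly one incoming edge. Hence $M_{S,T}$ is the number of edges of $T$ that enter $S$. We partition $T$ into three sets:
\begin{itemize}
  \item $T_1$ consists of the edges of $T$ that are not in $D$;
  \item $T_2$ consists of the edges of the forest $T\cap E(D)$ of $D$ that lie on no path of this forest between two terminals;
  \item $T_3$ consists of the remaining edges.
\end{itemize}
This gives $M=M^1+M^2+M^3$, where $M^i$ counts the entering edges in $T_i$. We factorize the three matrices separately.

\medskip\noindent\emph{The matrices $M^1$ and $M^2$.}
For $\{u,v\}\in T_1$ and $r\in W$, let $h(r)\in\{u,v\}$ be the head of this edge when $T$ is directed away from $r$. The indicator that the edge enters $S$ equals
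\begin{equation}\label{eq:entering}
  \sum_{r\in W}[r=r(S)]\,z_{h(r)}\;-\;z_uz_v .
\end{equation}
This is a $0/1$-valued linear function of the at most $2b^2$ numbers $[r=r(S)]\,z_w$ and $z_wz_{w'}$ with $r,w,w'\in W$. So $M^1$ has a binary factorization of order at most $2b^2$.

Deleting an edge of $T_2$ from $T$ leaves a component without nodes of $W$. Thus the direction of this edge does not depend on the root. Using the coordinates $(1-z_u)z_v$ for both orientations of all edges of $D$, we obtain a binary factorization of $M^2$ of order $\bigO(n)$.

\medskip\noindent\emph{Ordering the faces around a tree.}
Let $B$ be a component of $T_3$ in $D$. It is a tree whose leaves are terminals and whose other nodes are not. For every $r\in W$, the node of $B$ that is closest to $r$ in $T$ is a terminal. Otherwise we could follow the path from that node towards $r$ up to its first node in $W$, and this would extend $B$. Call this terminal $t_B(r)$. When $T$ is directed away from $r$, the tree $B$ is directed away from $t_B(r)$.

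By a \emph{face} we mean a component of the disc minus $D$. A \emph{boundary face} is one that meets the circle; there are at most $b$ of them. If $B$ has $d$ leaves, it divides the disc into $d$ regions, one for each arc of the circle between consecutive leaves. Number these regions $1,\dots,d$ clockwise, and let $i_B(f)$ be the number of the region that contains the face $f$. Let $<_r$ be the clockwise order of the regions that starts at $t_B(r)$, say with region $k_r$. For faces $f$ and $g$ define
\begin{gather*}
  c_B(f,g):=[i_B(f)<i_B(g)],\qquad c_{B,r}(f,g):=[i_B(f)<_r i_B(g)],\\
  \psi_B(r,f):=[i_B(f)\ge k_r].
\end{gather*}
The two orders differ exactly on the pairs that are separated by the threshold $k_r$, and therefore
\begin{equation}\label{eq:potential}
  c_{B,r}(f,g)=c_B(f,g)+\psi_B(r,f)-\psi_B(r,g).
\end{equation}
Furthermore, all faces $f,g,h$ satisfy
\begin{equation}\label{eq:triangle}
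  c_B(f,g)+c_B(g,h)-c_B(f,h)\in\{0,1\}.
\end{equation}
Indeed, if the last term is one then so is one of the first two, and if both of the first two are one then so is the last.

Consider an edge of $B$, directed away from $t_B(r)$. The leaves behind it are consecutive on the circle and do not include $t_B(r)$. The regions on its left and on its right are the ones immediately before and after these leaves in clockwise order. So \emph{the region on the left precedes the region on the right in $<_r$}.

\medskip\noindent\emph{Eliminating faces.}
Given $S$, we regard a node of $D$ as a member of $S$ if its image is one. For each edge $\{u,v\}$ of $D$ with $u\notin S$ and $v\in S$, draw an arc from the face on the left of $(u,v)$ to the face on its right. Let $\Gamma_S$ be the resulting multiset of arcs. If the edge is not in $B$, its two faces lie in the same region of $B$. If it is in $B$, then by the observation above $c_{B,r}$ has value one on its arc exactly when the edge is directed from $u$ to $v$. Summing over the components $B$ of $T_3$, we get
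\begin{equation}\label{eq:arcs}
  M^3_{S,T}=\sum_B\ \sum_{(f,g)\in\Gamma_S}c_{B,r(S)}(f,g).
\end{equation}
A face that is not a boundary face is bounded by closed walks of $D$, which enter $S$ as often as they leave it. So such a face has equal in-degree and out-degree in $\Gamma_S$.

The graph whose nodes are the faces, with two faces adjacent if they share an edge, is planar and has $\bigO(n)$ nodes. By Proposition~\ref{prop:fill} it has a filling $H$ with $\bigO(n\log n+b^2)$ edges in which the boundary faces come last. We process the other faces in the order of $H$, always discarding loops. When $g$ is processed, we pair the arcs entering $g$ with the arcs leaving it. We replace each pair $(f,g),(g,h)$ by the arc $(f,h)$ and record the triple $(f,g,h)$. This preserves the difference between in-degree and out-degree at every face. Since $f$ and $h$ are later neighbors of $g$, they are equal or adjacent in $H$.

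At the end we have a multiset $\Delta_S$ of triples and a multiset $R_S$ of arcs between boundary faces. Neither depends on $T$. Each replacement changes the inner sum in~\eqref{eq:arcs} by an expression of the form~\eqref{eq:triangle} with $c_{B,r(S)}$ in place of $c_B$. When we substitute~\eqref{eq:potential} into such an expression, the terms $\psi_B$ cancel. Hence
\begin{align*}
  M^3_{S,T}={}&\sum_B\ \sum_{(f,g,h)\in\Delta_S}\big(c_B(f,g)+c_B(g,h)-c_B(f,h)\big)\\
  &+\sum_B\ \sum_{(f,h)\in R_S}\big(c_B(f,h)+\psi_B(r(S),f)-\psi_B(r(S),h)\big).
\end{align*}
By~\eqref{eq:triangle} and~\eqref{eq:potential}, every summand is zero or one.

This is a binary factorization with unit weights. Its coordinates are the ordered pairs of faces that are adjacent in $H$, and the pairs $(r,f)$ with $r\in W$ and $f$ a boundary face. Column $T$ has the vector $(c_B,\psi_B)$ for each $B$. Row $S$ has the vector $e_{fg}+e_{gh}-e_{fh}$ for each triple in $\Delta_S$, where $e_{ff}:=0$, and the vector $e_{fh}+e_{r(S),f}-e_{r(S),h}$ for each arc in $R_S$. The order is at most $2|E(H)|+b^2$, which completes the proof.
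\end{proof}

Note that the root enters the last factorization only through the boundary faces. This is where we save on Martin's formulation, which has a variable for every pair of a root and an edge.

\section{Independence polytopes of count matroids}
\label{sec:count}

Let $\ell\in\Z_+$ and $m\colon V\to\Z_+$ satisfy $m(u)+m(v)\ge\ell$ for all $\{u,v\}\in E$. A set $F\subseteq E$ is independent in the \emph{count matroid} $\cm$ if $|F\cap E(S)|\le m(S)-\ell$ for all $S$ that contain an edge. The independence polytope $P(\cm)$ consists of the points $x\in[0,1]^E$ with
\begin{equation}\label{eq:count}
  x(E(S))\le m(S)-\ell\qquad\forall\, S\subseteq V\text{ with }E(S)\ne\emptyset,
\end{equation}
see~\cite{Frank11}. Extending a result of Iwata et al.~\cite{IwataKKKO14}, Conforti et al.~\cite{ConfortiKWW15} gave linear formulations of size $\bigO(|E|(|V|+|E|))$. Part~(a) below is the semidefinite counterpart of a reduction from~\cite{ConfortiKWW15}, and part~(b) extends the quadratic bound of~\cite{Pokutta26} from one root node to a root edge.

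\begin{thm}\label{thm:count}
Let $\cm$ be a count matroid as above.
\begin{itemize}
  \item[(a)] If $m(v)\ge\ell$ for all $v\in V$, then $\sxc(P(\cm))\le\sxc(\Pspf(G))+\bigO(|V|+|E|)$. In the situation of Theorem~\ref{thm:forests}, this is $\bigO(n\log n+b^2)$.
  \item[(b)] In general, $\sxc(P(\cm))\le\bigO(|V||E|)$.
\end{itemize}
\end{thm}
\begin{proof}
For~(a), let $f_1$ be $\ell$ times the rank function of the graphic matroid, and let $f_2(F)$ be the sum of $m(v)-\ell$ over the nodes covered by $F$. Both are polymatroid rank functions. The value $(f_1+f_2)(F)$ is the sum of $m(C)-\ell$ over the node sets $C$ of the components of $F$. As $m(v)\ge\ell\ge0$, the polymatroid of $f_1+f_2$ is described by $x\ge0$ and~\eqref{eq:count}. It is also the Minkowski sum of the polymatroids of $f_1$ and $f_2$~\cite{Edmonds70}.

The first summand consists of the nonnegative vectors that are dominated by a point of $\ell\cdot\Pspf(G)$. The second is given by $x_{\{u,v\}}=y_{uv}+y_{vu}$ with $y\ge0$ and $\sum_u y_{uv}\le m(v)-\ell$ for all $v$. Intersecting their sum with $[0,1]^E$ proves~(a).

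For~(b), choose for each edge $g$ an integer vector $0\le m_g\le m$ that agrees with $m$ outside the two endnodes of $g$ and satisfies $m_g(V)=m(V)-\ell$. Every independent set $F$ satisfies $|F\cap E(U)|\le m_g(U)$ for all $U\subseteq V$. By Hakimi's theorem~\cite{Hakimi65}, this is exactly the condition for $F$ to have an orientation whose in-degrees $\varrho_g(v)$ are at most $m_g(v)$. Fix such an orientation for each $F$ and $g$.

For each $S$ in~\eqref{eq:count} fix an edge $g(S)\in E(S)$, and let $z:=\chi(S)$. We have $m_{g(S)}(S)=m(S)-\ell$. Hence $m(S)-\ell-|F\cap E(S)|$ equals
\[
  \sum_{g\in E}\sum_{v\in V}\big(m_g(v)-\varrho_g(v)\big)\,[g=g(S)]\,z_v
\]
plus the number of edges of $F$ that enter $S$ in the orientation for $g(S)$. As in~\eqref{eq:entering}, the indicator that a given edge enters $S$ is a linear function of the numbers $[g=g(S)]\,z_v$ for $g\in E$, $v\in V$, and $z_uz_v$ for $\{u,v\}\in E$. This is a binary factorization of order $|V||E|+|E|$. Proposition~\ref{prop:binary} and the bounds $0\le x\le1$ give~(b).
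\end{proof}

We do not know whether $\sxc(\Pspf(G))$ is near-linear in every proper minor-closed class. Theorem~\ref{thm:minor} allows arbitrary crossings but no branching, while Theorem~\ref{thm:forests} allows branching but confines the crossings to a short boundary. Planar graphs with a vortex of bounded depth on linearly many nodes combine both features, and neither argument applies to them.

\end{document}
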